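# A Short Soundness Proof for Probabilistic Abstractions with Arbitrary Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esparza and Gaiser have shown that stochastic games built over an arbitrary abstract domain bound the minimal and maximal reachability probabilities of a probabilistic program from both sides. Because abstract states may overlap, their proof translates strategies by distributing probability over pairs of concrete and abstract runs. We prove the same theorem without translating any strategy. One induction shows that, throughout value iteration, the value of a concrete state lies in the interval of every abstract state containing it. All four bounds follow in the limit.

## 1 Introduction

Game-based abstraction [7,8,12] replaces a large or infinite Markov decision process (MDP) by a small stochastic game. One player makes the choices of the program, and the other resolves the uncertainty caused by the abstraction. The values of the game enclose the extremal reachability probabilities of the MDP.

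In these works the abstract states partition the concrete ones. Esparza and Gaiser [4] removed this restriction, making domains such as intervals and polyhedra available, together with their widenings. Their main result [4, Theorem 2] says that the four bounds remain correct.

The proof in [4] rests on three statements that transfer strategies between the MDP and the game. Each requires a modified MDP, a weight function on pairs of runs, randomized history-dependent strategies derived from the weights, and two inductions identifying the marginals of the weights. The second also uses the existence of optimal memoryless strategies, and the third is presented as a variation of the second.

We replace all of this by one invariant on pairs of *states*, proved by one induction that covers all four bounds. The only other ingredient is the classical convergence of value iteration, which does not involve abstraction.

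The remainder of the introduction reviews earlier work and explains the idea on an example. Section 2 recalls games and value iteration. Section 3 states and proves the theorem. The appendix proves the convergence of value iteration, so that no external result is needed.

*Related work.* The closest work in method is that of Wachter and Zhang [12], to whom we owe the idea of comparing concrete and abstract value transformers. They do so for partitions, using Galois connections between valuations. Esparza and Gaiser saw no easy way to adapt that argument to overlapping states.

Using a relation instead of a partition is the standard idea of probabilistic simulation [10], developed for games by Kattenbelt and Huth [6] and by Sher and Katoen [11]. Our induction is in that spirit, but needs neither their preorders nor their preservation theorems. Bryce et al. [2] use an interval invariant of a similar form for probabilistic timed automata. Our contribution is to show that these familiar ideas apply directly to the games of [4], and that the four bounds need no separate treatment. We know of no earlier proof of the theorem in this generality other than that of [4], although we have not been able to consult Gaiser's dissertation [5].

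### 1.1 An example

Consider the program

```
int x = 1;
A: (x >= 1) -> 0.5:(x' = 0) + 0.5:(x' = x+1);
B: (x >= 3) -> 1:(x' = x);
reach: (x = 0)
```

Once $x\ge 3$, command B can be repeated forever. The minimal probabilities of reaching $0$ from $x=1,2,3$ are therefore $3/4$, $1/2$ and $0$.

Take the abstract states $s_0=\{1\}$, $s_1=\{1,2,\dots\}$ and $s_f=\{0\}$. From both $s_0$ and $s_1$, command A leads to $s_f$ or $s_1$ with equal probability. In $s_1$, Player 1 may also propose B. Player 2 then either accepts and returns to $s_1$, or rejects, since B is not enabled everywhere in $s_1$. For minimal probabilities a rejection has value $1$. The game yields the bounds $[1/2,1]$ at $s_0$ and $[0,1]$ at $s_1$.

The state $x=1$ belongs to both $s_0$ and $s_1$, and its value $3/4$ lies in both intervals. Nothing has to be divided between the two abstract states.

To see why such containments are preserved, take $x=2$ in $s_1$, and let Player 2 answer each proposal truthfully for this state. She accepts A, whose concrete value is $\frac12\cdot1+\frac12\cdot0$, and rejects B, which gives $1$. The minimum of the two is exactly the concrete value $1/2$. The rejection has no effect because $1$ is neutral for the minimum. For maximal probabilities a rejection has value $0$, which is neutral for the maximum. Finally, a truthful answer lies between Player 2's lowest and highest answers, and this gives both bounds at once.

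## 2 Stochastic 2-Player Games

**Definition 1.** A *game* $\mathcal G=((V_1,V_2,V_p),E,\delta,s_0)$ has a countable set $V$ of nodes, partitioned into $V_1$, $V_2$ and $V_p$, and a start node $s_0\in V_1$. The relation $E\subseteq (V_1\cup V_2)\times V$, written $v\to v'$, gives the moves of Players 1 and 2. Each $v\in V_p$ carries a finitely supported distribution $\delta(v)$ on $V$. A player node without successors is a *dead end*. The game is *finitely branching* if each player node has finitely many successors, and is an *MDP* if $V_2=\emptyset$.

**Definition 2.** A *run* is a finite path from $s_0$ along moves and transitions of positive probability. A *strategy* $\phi_i$ of Player $i$ assigns to each run ending in a node $v\in V_i$, other than a dead end, a distribution on the successors of $v$.

Given $\phi_1,\phi_2$ and a run $w$ ending in $v$, let $\mu_w$ be zero if $v$ is a dead end, $\phi_i(w)$ for any other $v\in V_i$, and $\delta(v)$ for $v\in V_p$. The *probability* of a run $v_1\dots v_k$ is $\prod_{j<k}\mu_{v_1\dots v_j}(v_{j+1})$.

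**Definition 3.** Let $T\subseteq V_1$. A run is *accepting* if its last node, and no earlier one, lies in $T$. We write $\mathrm{Reach}(\mathcal G[\phi_1,\phi_2],T)$ for the total probability of the accepting runs. With $\mathrm{opt}^+=\sup$ and $\mathrm{opt}^-=\inf$, the *extremal values* are

$$\mathrm{Reach}(\mathcal G,T)^{\kappa\lambda}=\mathrm{opt}^{\kappa}_{\phi_1}\ \mathrm{opt}^{\lambda}_{\phi_2}\ \mathrm{Reach}(\mathcal G[\phi_1,\phi_2],T),\qquad \kappa,\lambda\in\{+,-\}.$$

For an MDP the second sign is omitted.

**Definition 4.** The *iterates* for $(\mathcal G,T,\kappa,\lambda)$ are the functions $f_m:V\to[0,1]$ given by $f_0=0$ and the first applicable line of

$$f_{m+1}(v)=\begin{cases}
1 & \text{if } v\in T,\\
0 & \text{if } v \text{ is a dead end},\\
\mathrm{opt}^{\kappa}_{v\to v'}\,f_m(v') & \text{if } v\in V_1,\\
\mathrm{opt}^{\lambda}_{v\to v'}\,f_m(v') & \text{if } v\in V_2,\\
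\sum_{v'}\delta(v)(v')\,f_m(v') & \text{if } v\in V_p.
\end{cases}$$

The next result is classical (see [3,9], and [1, Section 3] for countable games). The appendix gives the standard argument.

**Theorem 1.** *If $\mathcal G$ is finitely branching, then $\mathrm{Reach}(\mathcal G,T)^{\kappa\lambda}=\lim_m f_m(s_0)$.*

## 3 Abstractions of Probabilistic Programs

### 3.1 Programs and valid abstractions

We restate the setting of [4].

**Definition 5.** A *nondeterministic probabilistic program* (NPP) $P$ consists of a set $\Sigma$ of states (the valuations of its variables), an initial state $\sigma_0$, and a finite set $\mathcal C$ of commands

$$A\;=\;g\to p_1:c_1+\dots+p_k:c_k .$$

The guard $g$ determines which states *enable* $A$, the $c_i:\Sigma\to\Sigma$ are assignments, and the $p_i$ are probabilities with sum $1$. Updates with $p_i=0$ have no effect and are ignored.

The MDP $\mathcal M_P$ has player nodes $\Sigma$, probabilistic nodes $\Sigma\times\mathcal C$, and start node $\sigma_0$. Its moves are $\sigma\to\langle\sigma,A\rangle$ for $\sigma$ enabling $A$. At $\langle\sigma,A\rangle$ an index $i$ is drawn with probability $p_i$, and the next node is $c_i(\sigma)$.

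Fix a set $F\subseteq\Sigma\setminus\{\sigma_0\}$ of *final* states. A state is *reachable* if some run of $\mathcal M_P$ ends in it. As in [4], every reachable state outside $F$ is assumed to enable a command.

An *abstract domain* is a complete lattice $D^\sharp$ with a Galois connection $\alpha:2^\Sigma\to D^\sharp$, $\gamma:D^\sharp\to2^\Sigma$. In particular, $\sigma_0\in\gamma(\alpha(\{\sigma_0\}))$.

**Definition 6.** A finite game $\mathcal G$ is a *valid abstraction* of $P$ relative to $F$ for $D^\sharp$ if its nodes have the following form.

- $V_1=S\cup\{\circledcirc,\otimes\}$, where $S\subseteq D^\sharp$ and $s_0=\alpha(\{\sigma_0\})\in S$.
- $V_2$ consists of *proposals* $\langle s,\circledcirc\rangle$ and $\langle s,A\rangle$, where $s\in S$ and $A$ is enabled somewhere in $\gamma(s)$.
- $V_p$ consists of tuples $\langle s,A,s',d\rangle$, where $s'\sqsubseteq s$ are in $S$ and $A$ is enabled somewhere in $\gamma(s')$. The map $d$ assigns to the $i$-th update of $A$ a node $d(i)\in S$ with $c_i(\gamma(s'))\subseteq\gamma(d(i))$.

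Player 1 has the following moves at $s\in S$.

- **(1a)** If $\gamma(s)$ meets $F$, then $s\to\langle s,\circledcirc\rangle$, and this proposal has a move to $\circledcirc$. If in addition $\gamma(s)\subseteq F$, it is the only successor of $s$. If instead $\gamma(s)\not\subseteq F$, the proposal also has a move to itself.
- **(1b)** Unless (1a) excludes it, $s\to\langle s,A\rangle$ whenever $A$ is enabled somewhere in $\gamma(s)$.

Each proposal $\langle s,A\rangle$ with $A\in\mathcal C$ satisfies three conditions.

- **(2a)** For each $\sigma\in\gamma(s)$ enabling $A$, there is a move $\langle s,A\rangle\to\langle s,A,s',d\rangle$ with $\sigma\in\gamma(s')$.
- **(2b)** If $\gamma(s)$ meets $F$, then $\langle s,A\rangle\to\circledcirc$.
- **(2c)** If some state in $\gamma(s)$ does not enable $A$, then $\langle s,A\rangle\to\otimes$.

The remaining nodes behave as follows.

- **(3)** At $\langle s,A,s',d\rangle$ an index $i$ is drawn with probability $p_i$, and the next node is $d(i)$.
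- **(4)** The nodes $\circledcirc$ and $\otimes$ are dead ends.

Two conventions implicit in the definition of [4] are explicit here, and both agree with the algorithm given there. First, Player 1 has only the listed moves. The theorem needs such a restriction: an extra move $s_0\to\circledcirc$ would make the lower bound on the maximal probability equal to $1$ for every program. Second, (1a) overrides (1b) when $\gamma(s)\subseteq F$. Our proof works equally well with the opposite priority.

### 3.2 Soundness

**Theorem 2** (Esparza and Gaiser [4]). *For every NPP $P$ and every valid abstraction $\mathcal G$ of $P$ relative to $F$,*

$$\mathrm{Reach}(\mathcal G,\{\circledcirc,\otimes\})^{--}\le\mathrm{Reach}(\mathcal M_P,F)^-\le\mathrm{Reach}(\mathcal G,\{\circledcirc,\otimes\})^{-+},$$

$$\mathrm{Reach}(\mathcal G,\{\circledcirc\})^{+-}\le\mathrm{Reach}(\mathcal M_P,F)^+\le\mathrm{Reach}(\mathcal G,\{\circledcirc\})^{++}.$$

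*Proof.* For the first line put $\kappa=-$, $T=\{\circledcirc,\otimes\}$ and $e=1$. For the second put $\kappa=+$, $T=\{\circledcirc\}$ and $e=0$. In both cases $e$ is neutral for $\mathrm{opt}:=\mathrm{opt}^\kappa$ on $[0,1]$.

Let $x_m$, $\ell_m$ and $u_m$ be the iterates for $(\mathcal M_P,F,\kappa)$, $(\mathcal G,T,\kappa,-)$ and $(\mathcal G,T,\kappa,+)$, respectively. Write $I_m(v)=[\ell_m(v),u_m(v)]$. Definition 4 gives

$$I_0(v)=\{0\},\qquad I_{m+1}(\circledcirc)=\{1\},\qquad I_{m+1}(\otimes)=\{e\}.$$

At a proposal $t$, the lower endpoint is a minimum over the successors and the upper endpoint is a maximum. Hence

$$t\to v\quad\text{implies}\quad I_m(v)\subseteq I_{m+1}(t).\tag{†}$$

We show by induction on $n$ that

$$x_{2n}(\sigma)\in I_{3n}(s)\qquad\text{for all } s\in S \text{ and all reachable }\sigma\in\gamma(s).\tag{∗}$$

(A command takes two steps in $\mathcal M_P$ and three in $\mathcal G$.) Both $\mathcal M_P$ and $\mathcal G$ are finitely branching, so the result follows from Theorem 1 by taking $\sigma=\sigma_0$, $s=s_0$ and $n\to\infty$.

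For $n=0$, (∗) says $0\in\{0\}$. Assume (∗) for $n$, and let $\sigma\in\gamma(s)$ be reachable. Since $\sigma$ is final or enables a command, $s$ has a successor by (1a) or (1b). It suffices to choose a number $a_t\in I_{3n+2}(t)$ for each successor $t$ of $s$ so that

$$\mathrm{opt}_t\,a_t=x_{2n+2}(\sigma).$$

Indeed, applying $\mathrm{opt}_t$ to $\ell_{3n+2}(t)\le a_t\le u_{3n+2}(t)$ then gives $x_{2n+2}(\sigma)\in I_{3n+3}(s)$.

If $\sigma\in F$, every $t$ has a move to $\circledcirc$ by (1a) and (2b). By (†) we may take $a_t=1=x_{2n+2}(\sigma)$ for all $t$.

If $\sigma\notin F$, there are three kinds of successors.

1. *$t=\langle s,A\rangle$ and $\sigma$ enables $A$.* By (2a), $t$ has a successor $q=\langle s,A,s',d\rangle$ with $\sigma\in\gamma(s')$. Each $c_i(\sigma)$ is reachable and lies in $\gamma(d(i))$, so $x_{2n}(c_i(\sigma))\in I_{3n}(d(i))$ by induction. Averaging with the weights $p_i$, and using (3) and (†), we get
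$$a_t:=x_{2n+1}(\langle\sigma,A\rangle)=\sum_i p_i\,x_{2n}(c_i(\sigma))\in I_{3n+1}(q)\subseteq I_{3n+2}(t).$$

2. *$t=\langle s,A\rangle$ and $\sigma$ does not enable $A$.* Then $t\to\otimes$ by (2c), so by (†) we may take $a_t=e$.

3. *$t=\langle s,\circledcirc\rangle$.* Then $\gamma(s)$ meets $F$ but is not contained in it, so $t\to\circledcirc$ and $t\to t$ by (1a). By (†), the first move gives $1\in I_{3n+2}(t)$, and the second gives $0\in I_0(t)\subseteq\dots\subseteq I_{3n+2}(t)$. Again we may take $a_t=e$.

By (1b), every command enabled by $\sigma$ occurs in the first case, and there is at least one such command. Since $e$ is neutral,

$$\mathrm{opt}_t\,a_t=\mathrm{opt}_{A\text{ enabled by }\sigma}\ x_{2n+1}(\langle\sigma,A\rangle)=x_{2n+2}(\sigma).\qquad\blacksquare$$

When abstract states overlap, an abstract valuation no longer assigns a single value to each concrete state. The invariant (∗) does not need it to. It imposes one condition for each pair $\sigma\in\gamma(s)$, and a command leads from such a pair to the pairs $c_i(\sigma)\in\gamma(d(i))$, with the same probabilities on both sides.

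## 4 Conclusions

The four bounds of Esparza and Gaiser are the limits of a single invariant of value iteration. The invariant holds because Player 2 can always answer truthfully for a given concrete state, and a truthful rejection does not affect Player 1's optimum.

The proof also uses fewer assumptions than the theorem makes. Of the lattice and the Galois connection it needs only $\sigma_0\in\gamma(s_0)$, and of the finiteness of $\mathcal G$ it needs only finite branching.

## Appendix

### Proof of Theorem 1

The recursion of Definition 4 is monotone and starts at $0$, so the $f_m$ increase to a limit $f$. Each equation involves only finitely many values, so it also holds with $f$ on both sides.

Given strategies $\phi_1,\phi_2$, define $R_0(w)=0$ for all runs $w$. Let $R_{m+1}(w)=1$ if $w$ ends in $T$, and $R_{m+1}(w)=\sum_{v'}\mu_w(v')R_m(wv')$ otherwise. Then $R_m(s_0)$ is the total probability of the accepting runs with at most $m$ nodes. It therefore increases to $R:=\mathrm{Reach}(\mathcal G[\phi_1,\phi_2],T)$.

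Call a player a *minimizer* or a *maximizer* according to her sign. Below, $v$ denotes the last node of $w$.

**(i)** Let every minimizer always move to a successor with least $f$. Whatever the maximizers do, for $v\notin T$ we have

$$\sum_{v'}\mu_w(v')f(v')\le f(v).$$

At a maximizer's choice this says that an average is at most the maximum, and elsewhere it is an equality. Induction on $m$ gives $R_m(w)\le f(v)$ for all runs $w$. Hence $R\le f(s_0)$.

**(ii)** Fix $N$. After a run with $k\le N$ nodes, let every maximizer move to a successor with greatest $f_{N-k}$, and let her play arbitrarily later. Whatever the minimizers do, for such a run with $v\notin T$ we have in the same way

$$\sum_{v'}\mu_w(v')f_{N-k}(v')\ge f_{N-k+1}(v).$$

Induction on $m\le N$ gives $R_m(w)\ge f_m(v)$ for all runs $w$ with $N+1-m$ nodes. Hence $R\ge R_N(s_0)\ge f_N(s_0)$.

In Definition 3, replacing each infimum by evaluation at the strategy from (i) can only increase the value. Replacing each supremum by evaluation at the strategy from (ii) can only decrease it. Thus

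$$f_N(s_0)\le\mathrm{Reach}(\mathcal G,T)^{\kappa\lambda}\le f(s_0)$$

for every $N$, and letting $N\to\infty$ finishes the proof. $\blacksquare$
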